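\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\def\CC{{\mathbf C}}\def\NN{{\mathbf N}}\def\PP{{\mathbf P}}\def\ZZ{{\mathbf Z}}
\def\A{{\mathcal A}}\def\B{{\mathcal B}}\def\C{{\mathcal C}}\def\E{{\mathcal E}}
\def\F{{\mathcal F}}\def\G{{\mathcal G}}\def\K{{\mathcal K}}\def\L{{\mathcal L}}
\def\P{{\mathcal P}}\def\Q{{\mathcal Q}}\def\R{{\mathcal R}}\def\T{{\mathcal T}}
\newcommand{\oh}{{\mathcal O}}
\newcommand{\CEnd}{{\mathcal E}nd}
\newcommand{\slie}{\mathfrak{sl}}
\newcommand{\Dsg}{D_{\rm sg}}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\gr}{gr}\DeclareMathOperator{\qgr}{qgr}
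\DeclareMathOperator{\ch}{ch}\DeclareMathOperator{\tr}{tr}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[A twisted partner for Tj\o tta's threefold]
{A twisted Fourier-Mukai partner for the\\
Calabi-Yau threefold of determinantal nets of conics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The Picard-Fuchs operator of Tj\o tta's Calabi-Yau threefold, a linear
section of the space $\NN$ of determinantal nets of conics, has a second
point of maximal unipotent monodromy. We construct the Fourier-Mukai
partner that mirror symmetry predicts there. For a general section it is a
non-projective small resolution of a hypersurface of degree $10$ in
$\PP(1,1,1,2,5)$ with $102$ nodes, twisted by a Brauer class of order three.
The same construction describes the derived categories of the other linear
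sections of $\NN$ by a family of curves of genus two. It also produces the
noncommutative resolution predicted by Knapp and McGovern for a Calabi-Yau
threefold with fundamental group $\ZZ/3$.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

The quantum differential equation of a Calabi-Yau threefold of Picard rank
one is expected to be the Picard-Fuchs equation of a mirror family over a
curve. The threefold is seen at one point of this curve, where the monodromy
is maximally unipotent. Occasionally there is a second such point, and
homological mirror symmetry then predicts a second threefold with the same
derived category. R\o dland's Pfaffian-Grassmannian pair was found in this
way \cite{R,BC,Ku3}, and so was the pair of Hosono and Takagi \cite{HT}.
Such pairs are scarce. Kapustka, Rampazzo and Samal \cite{KRS} have just
added a fourth family of non-birational pairs to the three that were known,
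and they suggest that it may be the last.

There is more room if the second threefold may have nodes. An intersection
of four quadrics in $\PP^7$ is derived equivalent to a sheaf of Clifford
algebras on a nodal double solid \cite{Ku2}, and hence to a non-projective
small resolution of that solid, twisted by a Brauer class of order two
\cite{Ad}. String theory predicts further equivalences of this kind
\cite{KKSS,Sch}. One prediction, due to Knapp and McGovern \cite{KM},
involves torsion of order three, and there are no quadrics in sight.

Let $\NN=N(3;2,3)\subseteq\PP^{19}$ be the space of determinantal nets of
conics, a Fano sixfold of index three. Three general hyperplanes cut it in a
Calabi-Yau threefold $X$ of degree $57$. Tj\o tta \cite[\S5.3]{T} computed
the instanton numbers of $X$ without having a mirror, and obtained the
operator
\[
D^4+q(\cdots)+q^2(\cdots)+q^3(\cdots)+q^4(\cdots)
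-\tfrac{177147}{361}\,q^5(D+1)^4,\qquad D=q\tfrac{d}{dq}\,.
\]
All four exponents at $q=\infty$ are equal. So $X$ should have a partner,
and the problem is to find it.

\bigskip

In this paper we attach to every smooth $X$ a Calabi-Yau hypersurface
\[
Y=\{y^2=x^5+a_4x^3+a_6x^2+a_8x+a_{10}\}\subseteq\PP(1,1,1,2,5)
\]
and a noncommutative resolution $\B$ of $Y$ with $D^b(X)\simeq D^b(Y,\B)$
(Theorem~\ref{nets}). For general $X$ we prove that $Y$ has exactly $102$
nodes, and that
\[
D^b(X)\simeq D^b(\widehat Y,\alpha)\,,
\]
where $\widehat Y$ is a non-projective small resolution and
$\alpha\in\Br(\widehat Y)$ has order three (Theorem~\ref{main}). The genus
two curves that sweep out $Y$ also have a meaning: the derived category of
a smooth hyperplane section of $\NN$ consists of such a curve and eight
exceptional bundles. The equivalences follow from a general result,
Theorem~\ref{general}. It also applies to the threefold of \cite{KM}, and
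gives the predicted noncommutative resolution of a $(4,6)$ complete
intersection in $\PP(1,1,1,2,2,3)$ (Theorem~\ref{cyclic}). Our results
concern derived categories. We do not treat the enumerative meaning of the
expansion at $q=\infty$.

The idea is that the missing quadrics exist, but are noncommutative. We
mutate the exceptional collection of Makarova and Meng \cite{MM} until the
cone over $\NN$ is described by a Koszul algebra in which the hyperplanes
are central quadrics. The strategy of Kapranov, Bondal-Orlov and Kuznetsov
for intersections of quadrics (see \cite{Ku2}) then applies, with Clifford
deformations in the sense of He and Ye \cite{HY}. Our Clifford algebras,
unlike the classical ones, have infinite dimension. They turn out to be
orders over curves, and $Y$ is recovered from their centres.

Section~\ref{helices} constructs the exceptional collections, and
Section~\ref{koszul} the algebras. In Section~\ref{centre} we determine the
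centres and deduce the equivalences. The nodes and the Brauer class are
studied in Section~\ref{nodes}.

\bigskip

\noindent{\bf Preliminaries.}
We shall use four general theorems. In the first two,
$A=\bigoplus_{n\ge0}A_n$ is a graded algebra with $A_0=\CC^m$. We assume
that it is finite and Cohen-Macaulay of dimension $d$ over a finitely
generated central graded subalgebra, with canonical bimodule $A(-a)$. We
write $\gr A$ for the category of finitely generated graded modules,
$\qgr A$ for its quotient by the finite-dimensional ones, and $\Dsg(A)$ for
the quotient of $D^b(\gr A)$ by the perfect complexes.

\medskip
\noindent{\bf Theorem.} (Orlov \cite{O}, Burke-Stevenson \cite{BS})
{\em If $a\ge0$, then $D^b(\qgr A)$ has a semiorthogonal decomposition into
the summands of $a$ consecutive twists of $A$ and a copy of $\Dsg(A)$. If
$a\le0$, then $\Dsg(A)$ has one into the summands of $-a$ consecutive twists
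of $A_0$ and a copy of $D^b(\qgr A)$. These summands are exceptional.}

\medskip
\noindent{\bf Theorem.} (Auslander \cite{Au}, see \cite{Iy})
{\em If $A$ has finite global dimension away from the vertex, then
$(-a)[d-1]$ is a Serre functor of $\Dsg(A)$.}

\medskip
\noindent{\bf Theorem.} (Reiten-Van den Bergh \cite{RV})
{\em A connected, noetherian, $\Ext$-finite, hereditary abelian category
whose bounded derived category is saturated is either the category of
modules over a finite-dimensional hereditary algebra, or that of coherent
modules over a hereditary order on a smooth projective curve.}

\medskip
\noindent{\bf Theorem.} (Van den Bergh \cite[\S6]{VdB})
{\em Let $R$ be a normal Gorenstein domain of finite type and dimension
three, and $E\ne0$ a reflexive module. If $\End_R(E)$ is Cohen-Macaulay of
finite global dimension, then $\Spec R$ has a projective crepant resolution
with a tilting bundle whose endomorphism algebra is $\End_R(E)$.}

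\bigskip

\noindent{\bf Notation.}
We work over $\CC$, and $\PP(L)$ is the space of lines in $L$. For a sheaf
of algebras $\B$ on $Y$, the bounded derived category of coherent
$\B$-modules is $D^b(Y,\B)$. We put
$\Hom^\bullet=\bigoplus_i\Ext^i[-i]$. A {\em block} is a direct sum of
pairwise orthogonal exceptional vector bundles, and these are called its
summands. For a block $\C$, the symbol $\Hom^\bullet(\C,E)\otimes\C$ means
the sum of $\Hom^\bullet(B,E)\otimes B$ over the summands $B$.

\section{Two-block helices}\label{helices}

In this section we introduce the structure on which the construction rests,
and exhibit it in two cases.

\subsection{Definition}
Let $M$ be a smooth projective sixfold, or the quotient stack of one by a
faithful action of a finite group. Suppose that $\omega_M=\oh(-3)$, where
$\oh(1)$ is ample and generated by $W=H^0(M,\oh(1))$. A {\em two-block
helix} on $M$ is a full exceptional collection of seven blocks
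\begin{equation}\label{helix}
D^b(M)=\langle\P,\R,\Q,\P(1),\Q(1),\P(2),\Q(2)\rangle
\end{equation}
such that $\R$ has $s=1$ or $s=2$ summands, and $\Q$ contains
$\oh\otimes\rho$ for every irreducible representation $\rho$ of the group.

\subsection{The space of nets}
Let $\dim V=3$, and let $\F\to\E\otimes V$ be the universal matrix on $\NN$,
with $\F$ and $\E$ of ranks $2$ and $3$ \cite[\S3]{T}. Then
$\oh(1)=\det\E^\vee=\det\F^\vee$, and we denote its class by $p$. There are
inclusions $\E\subseteq S_2V\otimes\oh$ and
$\F\subseteq\slie(V)\otimes\oh$. The second identifies $\NN$ with the
variety of abelian planes in $\slie(V)$, a linear section of the
Grassmannian. The net $\langle x_0x_1,x_0x_2,x_1x_2\rangle$ corresponds to
the plane of diagonal matrices \cite{IM,Me}.

The tangent bundle has class
$3\,\F^\vee\otimes\E-\CEnd\E-\CEnd\F+\oh$. Substituting the intersection
numbers of \cite[\S3.4]{T}, we get
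\begin{equation}\label{chern}
\bigl(c_i(\NN)\,p^{6-i}\bigr)_{i=0,\dots,6}=(57,171,261,243,141,51,13)\,.
\end{equation}
On a smooth threefold section $X$ they give $c_2(X)\,p=90$ and the values in
Table~\ref{chars}, where $\slie(\F)$ is the bundle of traceless
endomorphisms.

\begin{table}[h]\centering
\caption{Chern characters on $X$\label{chars}}
\begin{tabular}{||c|c|c|c|c||}
\hline\hline
&rank&$c_1$&$p\,\ch_2$&$\ch_3$\\\hline
$\E^\vee$&$3$&$p$&$3/2$&$-3/2$\\
$\F^\vee$&$2$&$p$&$21/2$&$1/2$\\
$\slie(\F)$&$3$&$0$&$-15$&$0$\\
\hline\hline
\end{tabular}
\end{table}

\begin{prop}\label{helixN}
The variety $\NN$ has a two-block helix with $s=1$, $\Q=\oh$ and
$\P=\E\oplus\E'\oplus\K$. Moreover $\dim\Hom(\E,\R)=3$.
\end{prop}

\begin{proof}
By \cite[Theorem~1.1]{MM}, the sequence
\begin{multline*}
\oh,\ \E^\vee,\ \F^\vee,\ \E(1),\ \slie(\F)(1),\
\oh(1),\ \E^\vee(1),\ \F^\vee(1),\ \E(2),\\
\oh(2),\ \E^\vee(2),\ \F^\vee(2),\ \E(3)
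\end{multline*}
is a full strong exceptional collection. Move its first three terms to the
end, which twists them by $\oh(3)$, and tensor with $\oh(-1)$. We get the
full collection
\begin{multline}\label{start}
\E,\ \slie(\F),\ \oh,\ \E^\vee,\ \F^\vee,\ \E(1),\ \oh(1),\ \E^\vee(1),\
\F^\vee(1),\\ \E(2),\ \oh(2),\ \E^\vee(2),\ \F^\vee(2)\,,
\end{multline}
whose first five terms have no higher extensions. Suppose that
$A\ne\slie(\F)$ precedes $B$ among these five. Then
$\Hom^\bullet(A(j),B)=0$ for $j=1,2,3$, so the Koszul complex of $X$ gives
$\dim\Hom(A,B)=\chi(X,A^\vee\otimes B)$. By Riemann-Roch and
Table~\ref{chars},
\begin{gather*}
h^0(\E^\vee)=6,\qquad h^0(\F^\vee)=8,\qquad h^0(\E^\vee\otimes\F^\vee)=48,\\
\dim\Hom(\E^\vee,\F^\vee)=\dim\Hom(\E,\slie(\F))=3\,.
\end{gather*}
In particular $H^0(\E^\vee)=S_2V^\vee$ and $H^0(\F^\vee)=\slie(V)^\vee$.

\smallskip
\noindent{\em Mutations.}
By stability $\F\otimes V^\vee\to\E$ is surjective. Hence there are vector
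bundles $\E'$ and $\K$ defined by
\[
0\to\E^\vee\to\F^\vee\otimes V\to\E'(1)\to0\,,\qquad
0\to\K\to\slie(V)^\vee\otimes\oh\to\F^\vee\to0\,.
\]
These sequences are mutations. Apply the first and then the second to
\eqref{start}, in the twists $0,1,2$, and move the last term $\E'(3)$ to the
front. The result is
\[
\E',\ \E,\ \slie(\F),\ \K,\ \oh,\ \E'(1),\ \E(1),\ \K(1),\ \oh(1),\
\E'(2),\ \E(2),\ \K(2),\ \oh(2)\,.
\]
Since $\slie(\F)$ is self-dual, it is orthogonal to $\oh$ on both sides. So
$\Hom^\bullet(\slie(\F),\K)=\Hom(\slie(\F),\F^\vee)[-1]$. The right mutation
$\R$ of $\slie(\F)$ through $\K$ is therefore an extension of $\slie(\F)$ by
copies of $\K$, and is a vector bundle. We now have a collection of the
shape \eqref{helix}, provided that $\P$ is a block.

\smallskip
\noindent{\em Orthogonality.}
The space $\Hom^\bullet(\E,\K)$ is computed by the map
$H^0(\E^\vee)\otimes H^0(\F^\vee)\to H^0(\E^\vee\otimes\F^\vee)$ between
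spaces of dimension $48$. An element of its kernel is a linear map
$\varphi\colon S_2V\to\slie(V)$ such that $\varphi(ab)$ has zero diagonal in
every basis $a,b,c$. Letting $c$ vary, we see that the image of
$\varphi(ab)$ lies in $\langle a,b\rangle$, and then that
$\varphi(ab)a\in\langle b\rangle$. Thus $\varphi(ab)a=q(a,a)b$ for a
symmetric bilinear form $q$. Polarization gives
\[
\varphi(ab)c=q(a,c)b+q(b,c)a-q(a,b)c\,.
\]
This lies in $\langle a,b\rangle$, so $q=0$ and $\varphi=0$. Hence
$\Hom^\bullet(\E,\K)=0$, and $\Hom(\E,\R)=\Hom(\E,\slie(\F))$ has dimension
$3$.

The map $\F\otimes V\to\E'$ is the dual of the reflection of the universal
Kronecker module, and reflection and duality preserve stability \cite{Dr}.
After a choice of $V\simeq V^\vee$ it defines an automorphism of $\NN$.
As $\det\E'=\det\F$, this automorphism fixes $\F$, hence $\K$, and it
exchanges $\E$ and $\E'$. Therefore $\Hom^\bullet(\E',\K)=0$ and
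$\Hom^\bullet(\E',\E)\simeq\Hom^\bullet(\E,\E')=0$.
\end{proof}

\subsection{The cyclic cube of the plane}
Let $\ZZ/3$ permute the factors of $(\PP^2)^3$ cyclically, and put
$\oh(1)=\oh(1,1,1)$. We write $[a_1,a_2,a_3]$ for the sum of the line bundles
given by the distinct permutations of the triple.

\begin{prop}\label{helixP}
The stack $[(\PP^2)^3/(\ZZ/3)]$ has a two-block helix with $s=2$,
$\P=[-1,0,0]$ and $\Q=\bigl(\oh\otimes\CC[\ZZ/3]\bigr)\oplus[-1,1,1]$.
\end{prop}

\begin{proof}
We first work on $(\PP^2)^3$. With $\A=[1,0,0]$, consider
\[
\P,\ [1,0,-1],\ \oh,\ \A,\ \P(1),\ \oh(1),\ \A(1),\ \P(2),\ \oh(2),\ \A(2)\,.
\]
We have $\Hom^\bullet(\oh(a),\oh(b))=0$ exactly when some $a_i-b_i$ is $1$
or $2$, and inspection shows that this is an exceptional sequence of blocks.
It contains three consecutive points of each of the lines $(*,0,0)$,
$(*,1,1)$, $(*,2,2)$, $(*,1,0)$ and their permutations, so it generates all
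line bundles on these lines. They cover $\{0,1,2\}^3$, so the sequence is
full.

The left mutation $\K$ of $\A$ through $\oh$ is the sum of the three
pullbacks of $\Omega_{\PP^2}(1)$. The block $[1,0,-1]$ is orthogonal to
$\oh$ and has no higher extensions to $\A$. As in the previous proof, its
right mutation $\R$ through $\K$ is a block of vector bundles. The left
mutation of $\K$ through $\P$ is $[-2,0,0]$. Make the two left mutations in
the twists $0,1,2$, and move $[-2,0,0]$ to the end. Since $[-1,1,1]$ is
orthogonal to $\oh$, we obtain an invariant collection of the shape
\eqref{helix}.

On the quotient stack each free orbit becomes one exceptional bundle, and
$\oh$ becomes three \cite{El}. The six summands of $\R$ form two free
orbits.
\end{proof}

\section{Koszul algebras}\label{koszul}

From now on $M$ carries a two-block helix. We show that its linear sections
are intersections of central quadrics in a Koszul algebra, and study the
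dual algebras. Put $\T_{2j-1}=\P(j)$ and $\T_{2j}=\Q(j)$. A summand $B$ of
$\T_n$ has {\em level} $\ell(B)=n$.

\subsection{Linear resolutions}
The first lemma is the block version of an argument of Bondal and Polishchuk
\cite{BP}. It uses that the number of blocks is $\dim M+1$.

\begin{lem}\label{BP}
Let $\C_0,\dots,\C_6$ be a full exceptional collection of blocks on $M$, and
put $\C_{i+7}=\C_i(3)$.
\begin{enumerate}
\item[i)] The successive left mutations of a summand $B_0$ of $\C_i$ are
given by exact sequences of vector bundles
\[
0\to B_k\to\Hom(\C_{i-k},B_{k-1})\otimes\C_{i-k}\to B_{k-1}\to0\,,
\qquad1\le k\le6,
\]
with $\Hom^\bullet(\C_{i-k},B_k)=0$ and $B_6=B_0(-3)$.
\item[ii)] $\Ext^n(\C_h,\C_i)=0$ for $n>0$ and $h\le i+6$.
\end{enumerate}
\end{lem}

\begin{proof}
Define $B_k$ by the triangles $B_k\to H_k\otimes\C_{i-k}\to B_{k-1}$, where
\[
H_k=\Hom^\bullet(\C_{i-k},B_{k-1})=\Hom^\bullet(B_k,\C_{i-k})^\vee\,.
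\]
Mutation through a whole collection is the Serre functor, so $B_6=B_0(-3)$.
The first expression for $H_k$ shows, by ascending induction, that $H_k$ and
$B_k$ lie in cohomological degrees $\ge0$. The second shows, by descending
induction, that they lie in degrees $\le0$. This proves i).

Part ii) is clear for $h-6\le i\le h$. For $i>h$, part i) and induction on
$i$ give $\Ext^n(\C_h,B_0)=\Ext^{n+6}(\C_h,B_6)=0$.
\end{proof}

By ii) and Serre duality,
\begin{equation}\label{vanish}
\Ext^i(\T_m,\T_n)=0\quad\text{if }\ i>0,\ m\le n+5,\quad
\text{or if }\ i<6,\ m>n\,.
\end{equation}
By i), the mutations of $\R$ are again blocks. So for each $n$ there is a
block $\R_n$ such that $\T_{n-1},\R_n,\T_n,\dots,\T_{n+4}$ is a full
exceptional collection. We have $\R_0=\R$ and $\R_{n+2}=\R_n(1)$, and
$\R_{n-1}$ is the left mutation of $\R_n$ through $\T_{n-1}$.

Let $\T=\P\oplus\Q$ and
\[
\Gamma=\bigoplus_j\Hom(\T,\T(j))\,.
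\]
We call $j$ the {\em degree}. There is a second grading, by {\em length}, in
which a map $B\to B'$ has length $\ell(B')-\ell(B)$. By \eqref{vanish} the
lengths are non-negative. The part of length zero is a product $\Bbbk$ of
copies of $\CC$, one for each summand of $\T$. The elements of $W$ are
central, of degree one and length two.

Modules and twists will refer to the degree. The category of modules graded
by length splits, according to parity, into two copies of the category of
modules graded by degree. We may therefore apply theorems about the length
grading. Let $\Gamma_B=\bigoplus_j\Hom(\T,B(j))$ be the projective module of
a summand $B$ of some $\T_n$, and let $S_B$ be its simple quotient.

\begin{prop}\label{linear}
The algebra $\Gamma$, graded by length, is Koszul. If $s=1$ and
$r=\dim\Hom(B,\R_{\ell(B)+1})$, then $\dim\Ext^{2j}(S_B,S_B(-j))=r^2$ for
$j\ge4$.
\end{prop}

\begin{proof}
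Let $B=B_0$ have level $n$. We construct exact sequences
\begin{equation}\label{syz}
0\to B_k\to P_k\to B_{k-1}\to0\,,\qquad\Hom^\bullet(\T_{n-k},B_k)=0\,,
\end{equation}
for all $k\ge1$, with $P_k=\Hom(\T_{n-k},B_{k-1})\otimes\T_{n-k}$. Apply
Lemma~\ref{BP} to $\R_{n-5},\T_{n-5},\dots,\T_n$. This gives \eqref{syz} for
$k\le5$, and an exact sequence
\[
0\to B(-3)\to U\to B_5\to0\,,\qquad
U=\Hom(B(-3),\R_{n-5})^\vee\otimes\R_{n-5}\,.
\]
Since $B(-3)$ is a summand of $\T_{n-6}$, the space
$\Hom^\bullet(\T_{n-6},B_5)$ is the quotient of $\Hom(\T_{n-6},U)$ by a line.
By the snake lemma \eqref{syz} holds for $k=6$, and $B_6$ is the left
mutation of $U$. From here on $B_k$ is a sum of summands of $\R_{n-k}$, and
Lemma~\ref{BP} gives \eqref{syz} at every step.

If $m\le n-k$, then \eqref{vanish} and \eqref{syz} give
\[
\Ext^1(\T_m,B_k)=\Ext^2(\T_m,B_{k+1})=\dots
=\Ext^{1+n-m-k}(\T_m,B_{n-m})=0\,.
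\]
If $m>n-k$ and $k\ge2$, then $\Hom(\T_m,B_{k-1})=0$. Hence
$\cdots\to P_2\to P_1\to B$ becomes a projective resolution of $S_B$, and it
is linear. For $s=1$ and $k\ge6$ we have $B_k=\R_{n-k}^{\oplus r}$, so
$B(-j)$ occurs $r^2$ times in $P_{2j}$ when $j\ge4$.
\end{proof}

\subsection{Linear sections}
We call $L\subseteq W$ {\em regular} if $c=\dim L\le5$ and its zero locus
$X_L$ has codimension $c$. By \eqref{vanish} and Serre duality, $\Gamma$ is
Cohen-Macaulay of dimension $7$ with canonical bimodule $\Gamma(-3)$. So a
basis of a regular $L$ is a regular sequence, and $\Gamma_L=\Gamma/L\Gamma$
is Cohen-Macaulay of dimension $7-c$ with canonical bimodule
$\Gamma_L(c-3)$. It is Koszul, being a quotient by a regular sequence of
central quadrics. (The change of rings argument of \cite[Ch.~2, \S5]{PP}
holds over $\Bbbk$.) Since $\T$ is a local generator,
$\qgr\Gamma_L\simeq\coh X_L$. Orlov's theorem gives
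\begin{equation}\label{orlov}
\begin{aligned}
D^b(X_L)&=\langle\,6-2c\text{ consecutive blocks }\T_n,\ \Dsg(\Gamma_L)\rangle
&&\text{if }c\le3,\\
\Dsg(\Gamma_L)&=\langle\text{the }S_B\text{ of }2c-6\text{ consecutive
levels},\ D^b(X_L)\rangle&&\text{if }c\ge3.
\end{aligned}
\end{equation}
Put $\sigma=(-1)[2]$. If $X_L$ is smooth, Auslander's theorem says that
\begin{equation}\label{serre}
\sigma^{3-c}[c]\ \text{ is a Serre functor of }\Dsg(\Gamma_L)\,.
\end{equation}

Let $G_B=S_B[-\ell(B)]$, so that $\sigma G_B=G_{B(-1)}$, and let $G$ be the
sum of the $G_B$ over the summands of $\T$. The Koszul property means that
$\Hom(G,\sigma^jG[i])=0$ for $i\ne0$. The Koszul dual of $\Gamma_L$ is
\[
\Lambda_L=\bigoplus_{j\ge0}\Hom_{D^b(\gr\Gamma_L)}(G,\sigma^jG)\,.
\]
The duality functor $\Phi=\bigoplus_j\RHom(-,\sigma^jG)$ turns $\sigma$ into
the twist $(-1)$. For $L=0$ we write $\Lambda^0$ instead of $\Lambda_L$.

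\subsection{Koszul duality}
Say that a Koszul algebra $A$ over $\Bbbk$ has {\em finite regularity} if it
is noetherian and every finitely generated graded module $E$ has a bound $b$
such that $\Tor_i(\Bbbk,E)$ vanishes in lengths $>i+b$. The next lemma is
essentially known, compare \cite{AE,J,MV}.

\begin{lem}\label{dual}\quad
\begin{enumerate}
\item[i)] If $A$ is finite over a finitely generated central graded
subalgebra, it has finite regularity.
\item[ii)] If $z$ is a central non-zero-divisor of length two and $A/zA$ has
finite regularity, then so has $A$.
\item[iii)] If $A$ and its Koszul dual $A^!$ have finite regularity, then
$\Phi$ is an anti-equivalence $D^b(\gr A)\to D^b(\gr A^!)$. It induces an
anti-equivalence $\Dsg(A)\to D^b(\qgr A^!)$.
\end{enumerate}
\end{lem}

\begin{proof}
i) The \v Cech complex of central generators of positive length shows that
$\Bbbk\otimes^LE$ does not change when $E$ is replaced by its local
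cohomology complex. This complex has finitely many cohomology modules, each
bounded above in length. If a module vanishes in lengths $>e$, its $\Tor_i$
vanishes in lengths $>i+e$, because $A$ is Koszul. The hyperhomology
spectral sequence gives the bound.

ii) The algebra $A$ is noetherian because $A/zA$ is. The first syzygy $E'$
of $E$ has no $z$-torsion, so $\Tor^A(\Bbbk,E')=\Tor^{A/zA}(\Bbbk,E'/zE')$.

iii) Apply \cite[Theorems~2.12.1 and 2.12.5]{BGS} to graded duals. It shows
that $\Phi$ is fully faithful, and that up to shifts it exchanges simple
modules and indecomposable projectives. It also matches the finitely
generated modules with linear resolutions on the two sides. Finite
regularity implies that the truncation $E_{\ge b}$ has a linear resolution.
So these modules, which include the simple ones, generate both bounded
derived categories.
\end{proof}

\begin{prop}\label{matrix}
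There is an embedding of graded algebras
\[
\Lambda^0\subseteq\prod_{i=1}^s\Mat_{r_i}(\CC)[t]\,,\qquad \deg t=1,\quad r_i>0,
\]
which is an equality in all large degrees.
\end{prop}

\begin{proof}
By \eqref{helix} and \eqref{orlov}, $\Dsg(\Gamma)\simeq D^b(\CC)^s$. Its
Serre functor is the identity, so $\sigma^3\simeq{\rm id}$ by
\eqref{serre}. An autoequivalence of $D^b(\CC)^s$ permutes and shifts the
factors. As $s\le2$, it follows that $\sigma\simeq{\rm id}$.

For $i>7$ the groups $\Ext^i_\Gamma$ between modules agree with those in
$\Dsg(\Gamma)$ \cite{Bu}. Taking $j\gg0$ in $\Hom(G,\sigma^jG[i])$, we see
that $G$ has no self-extensions of non-zero degree in $\Dsg(\Gamma)$. It is
non-zero in each factor, since a module with $\Ext^i(-,\Bbbk)=0$ for large
$i$ is perfect. So $\End(G)=\prod\Mat_{r_i}(\CC)$ there. This gives a
homomorphism as in the statement, bijective in large degrees. In particular
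$t^j$ is central in $\Lambda^0$ for $j\gg0$, and $\Lambda^0$ is finite over
$\CC[t^j]$.

The kernel has finite dimension, so it vanishes if no simple module maps to
$\Lambda^0$. Lemma~\ref{dual} applies to $\Gamma$. The simple
$\Lambda^0$-modules are the $\Phi(\Gamma_B[-\ell(B)])$, and the
indecomposable projectives are the $\Phi(G_{B'})$. The maps from the first
to the second form the space
$\Ext^{\ell(B')-\ell(B)}_\Gamma(S_{B'},\Gamma_B)$. By local duality it is
zero unless $B'=B(3)$ and the exponent is $7$. But
$\ell(B(3))-\ell(B)=6$.
\end{proof}

\subsection{The Clifford deformation}
Let $\Gamma_{(n)}$ be the part of length $n$. Then $\Lambda^0$ is the tensor
algebra of $\Gamma_{(1)}^\vee$ over $\Bbbk$, modulo the relations
$\rho\in\Gamma_{(2)}^\vee$. For $w\in W\subseteq\Gamma_{(2)}$, let $A_w$ be
the algebra with the deformed relations $\rho=\rho(w)\in\Bbbk$. Letting $w$
vary, we obtain a graded algebra $\Lambda$ over $S=\Sym W^\vee$ with fibres
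$A_w$, in which $W^\vee$ has degree one.

\begin{prop}\label{clifford}
The algebra $\Lambda$ is free over $S$, and $\Lambda/S_+\Lambda=\Lambda^0$.
For regular $L$ we have $\Lambda_L=\Lambda\otimes_S\Sym L^\vee$, and $\Phi$
induces an anti-equivalence $\Dsg(\Gamma_L)\to D^b(\qgr\Lambda_L)$.
\end{prop}

\begin{proof}
The condition in the Poincar\'e-Birkhoff-Witt theorem for Koszul algebras
\cite{BG}, \cite[Ch.~5]{PP} says here that $w$ commutes with
$\Gamma_{(1)}$. Hence each $A_w$ is filtered with graded algebra
$\Lambda^0$. Lifts of a basis of $\Lambda^0$ span $\Lambda$ over $S$ and are
independent in every fibre, so they form a basis.

The relations of $\Lambda_L$ are the $\rho$ that vanish on $L$. So
$\Lambda_L$ maps to $\Lambda\otimes_S\Sym L^\vee$. The map is onto, since
the remaining $\rho$ produce $\Bbbk\otimes L^\vee$. Passing from $\Gamma$ to
$\Gamma_L$ multiplies the matrix Hilbert series by $(1-v^2)^c$, where $v$
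counts length. The series of the Koszul dual is thus divided by this factor,
and the map is bijective. The last assertion follows from
Proposition~\ref{matrix} and Lemma~\ref{dual}.
\end{proof}

\section{The dual family of curves}\label{centre}

We now show that $\Lambda$ is an order over a family of curves, and find the
equations of this family in our two cases. For $L=\CC w$ we write $w$ in
place of $L$ as a subscript.

\subsection{The general theorem}
Let $Z$ and $Z^0$ be the centres of $\Lambda$ and $\Lambda^0$. Put
$Y_L=\Proj(Z\otimes_S\Sym L^\vee)$, and let $\B_L$ be the sheaf of algebras
on $Y_L$ defined by $\Lambda_L$.

\begin{thm}\label{general}
Suppose that $M$ has a two-block helix and that $L$ is regular of dimension
$c$. Let $m$ be the number of summands of $\T$.
\begin{enumerate}
\item[i)] $Z$ is free over $S$, and $Z/S_+Z=Z^0$. The sheaf $\B_L$ is
coherent and Cohen-Macaulay of dimension $c$.
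\item[ii)] If $X_w$ is smooth, then $Y_w$ is a smooth connected curve of
genus $s+1$, and $\B_w$ is the endomorphism algebra of a vector bundle.
\item[iii)] If $c\le3$, then $D^b(X_L)$ has a semiorthogonal decomposition
into $D^b(Y_L,\B_L)$ and $m(3-c)$ exceptional bundles. If $c\ge3$, then
$D^b(Y_L,\B_L)$ has one into $D^b(X_L)$ and $m(c-3)$ exceptional objects.
\item[iv)] If $c=3$ and $X_L$ is smooth, then $\B_L$ is generically Azumaya
and has global dimension three.
\end{enumerate}
\end{thm}

In the situation of iv) we call $\B_L$ a {\em noncommutative resolution} of
$Y_L$. The proof needs two lemmas.

\begin{lem}\label{curve}
Let $X_w$ be smooth. There are a smooth connected projective curve $C$, a
reduced divisor $\theta$ of degree $s$ with $2\theta\sim K_C$, and a vector
bundle $\G$ on $C$ such that
\[
\Lambda_w=\bigoplus_jH^0\bigl(C,\CEnd(\G)(j\theta)\bigr)\,.
\]
The centre $\bigoplus_jH^0(C,j\theta)$ of $\Lambda_w$ maps onto $Z^0$.
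\end{lem}

\begin{proof}
Let $z$ be the coordinate on $\CC w$, so that
$\Lambda_w/z\Lambda_w=\Lambda^0$. By \eqref{orlov} and
Proposition~\ref{clifford}, $D^b(\qgr\Lambda_w)$ is anti-equivalent to an
admissible subcategory of $D^b(X_w)$. It is therefore $\Ext$-finite and
saturated. By \eqref{serre} its Serre functor is $(2)[1]$, that is,
\begin{equation}\label{serreC}
\Ext^i(E,E')^\vee=\Ext^{1-i}(E',E(2))\,.
\end{equation}
So $\qgr\Lambda_w$ is hereditary and has no non-zero projective object. By
Reiten-Van den Bergh, each of its connected components is given by a
hereditary order on a smooth projective curve.

The objects killed by $z$ form the category $\qgr\Lambda^0$. By
Proposition~\ref{matrix} this is a product of $s$ copies of the category of
vector spaces, and the twist acts trivially on it. For any other simple
object $E$, the map $z\colon E\to E(1)$ is an isomorphism. So the twist
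fixes every simple object, and \eqref{serreC} gives $\Ext^1(E,E)\ne0$. The
simple modules at a ramification point of a hereditary order have no
self-extensions. Hence our orders are Azumaya, and they split by Tsen's
theorem. We conclude that $\qgr\Lambda_w\simeq\coh C$ for a smooth
projective curve $C$.

The twist is an autoequivalence of $\coh C$ fixing all points, so it is the
tensor product with a line bundle. The element $z$ is a section of this
bundle. By the description of $\qgr\Lambda^0$, its zero scheme $\theta$
consists of $s$ reduced points. Uniqueness of the Serre functor gives
$2\theta\sim K_C$.

Let $\G$ be the sheaf corresponding to $\Lambda_w$. Since $\Lambda^0$ has no
socle, $\Lambda_w$ has depth at least two, and so
$\Lambda_w=\bigoplus_j\Hom(\G,\G(j\theta))$. The terms with $j<0$ vanish, so
$\G$ is torsion free. Its twists generate, so it is non-zero on each
component of $C$. Any two summands of $\T$ have $\Hom(B,B'(j))\ne0$ for
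$j\gg0$. Hence the quivers of $\Gamma$ and of $\Lambda_w$ are connected.
Thus $\Lambda_w$ has no non-trivial central idempotent, and $C$ is
connected.

Finally, let $a\in H^0(\CEnd(\G)(j\theta))$ lift an element of $Z^0$. By
Proposition~\ref{matrix} it is scalar at each point of $\theta$. So the
central element $\tr(a)/\operatorname{rank}\G$ lifts the same element.
\end{proof}

\begin{lem}\label{flat}
The centre $Z$ is free over $S$, and $Z/S_+Z=Z^0$.
\end{lem}

\begin{proof}
Let $F_j\subseteq\Lambda$ be the free $S$-module spanned by the homogeneous
elements of degree $\le j$. Its fibre at $w$ is the $j$th step of a
filtration of $A_w$ with graded algebra $\Lambda^0$. For $w\ne0$ the Rees
algebra of this filtration is $\Lambda_w$.

Commutators with a finite set of generators define a map from $F_j$ to a
free $S$-module of finite rank. Its kernel at $w$ consists of the central
elements in $F_jA_w$. Taking leading terms, we see that this kernel has
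dimension at most $\dim Z^0_{\le j}$. For general $w$ the section $X_w$ is
smooth, and equality holds by Lemma~\ref{curve}. By semicontinuity it holds
for all $w$. Thus the map has constant rank, and its kernel $Z\cap F_j$ is a
subbundle whose formation commutes with base change. Restricting to $w=0$
gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
For $j\gg0$, lift $t^j\in Z^0$ to $\tau\in Z$. By Proposition~\ref{matrix},
$\Lambda^0$ is free of finite rank over $\CC[t^j]$. Hence $\Lambda$ is free
of finite rank over $S[\tau]$. With Lemma~\ref{flat} this gives i), and ii)
follows from Lemma~\ref{curve}.

Since $Z^0$ contains all large powers of $t$, the group $\CC^\ast$ acts
freely on the punctured cone over $Y_L$. Therefore
$\qgr\Lambda_L=\coh(Y_L,\B_L)$. Now iii) follows from \eqref{orlov},
Proposition~\ref{clifford}, and Grothendieck duality on $X_L$, which turns
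the anti-equivalence into an equivalence.

In iv), the general $w\in L$ has smooth $X_w$ by Bertini's theorem, so $\B_L$
is generically Azumaya by ii). The Serre functor of
$D^b(Y_L,\B_L)\simeq D^b(X_L)$ is $[3]$, so the global dimension is three.
\end{proof}

\subsection{Equations for the space of nets}

\begin{thm}\label{nets}
Let $W=H^0(\NN,\oh(1))$. There are forms $a_i$ of degree $i$ on $W$ such
that, for every regular $L$, the variety $Y_L$ is the hypersurface
\[
y^2=f(x,w)=x^5+a_4(w)x^3+a_6(w)x^2+a_8(w)x+a_{10}(w)\,,\qquad w\in L,
\]
in $\PP(1^c,2,5)$. In particular:
\begin{enumerate}
\item[i)] The derived category of a smooth hyperplane section $X_w$ of $\NN$
has a semiorthogonal decomposition into eight exceptional bundles and the
derived category of the smooth genus two curve $y^2=f(x,w)$.
\item[ii)] Every smooth threefold $X_L\subseteq\NN$ cut out by three
hyperplanes is derived equivalent to a noncommutative resolution of the
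hypersurface $Y_L\subseteq\PP(1,1,1,2,5)$ of degree $10$.
\end{enumerate}
\end{thm}

\begin{proof}
We use Proposition~\ref{helixN}, so $s=1$ and $m=4$. In Lemma~\ref{curve},
$\theta$ is a Weierstrass point of a curve of genus two. Hence
$Z^0=\CC[t^2,t^5]$. Lift $t^2$ and $t^5$ to homogeneous $x,y\in Z$. By
Lemma~\ref{flat} the elements $x^i$ and $x^iy$ form an $S$-basis of $Z$.
Express $y^2$ in this basis, complete the square, and translate $x$. This
gives the equation, and the rest is Theorem~\ref{general}.
\end{proof}

\noindent{\em Remark.}
The decompositions of Theorem~\ref{general} follow the pattern of
homological projective duality \cite{Ku1}. The role of the dual of $\NN$ is
played by the family of genus two curves $y^2=f(x,w)$ over $\PP^{19}$.

\subsection{Equations for the cyclic cube}

\begin{thm}\label{cyclic}
Let $\widetilde X\subseteq(\PP^2)^3$ be a smooth threefold, disjoint from
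the small diagonal and cut out by three cyclically invariant trilinear
forms. Then $\widetilde X/(\ZZ/3)$ is derived equivalent to a noncommutative
resolution of a complete intersection of degrees $4$ and $6$ in
$\PP(1,1,1,2,2,3)$.
\end{thm}

\begin{proof}
We use Proposition~\ref{helixP}, so $s=2$ and $C$ has genus three. Let $e$
be the idempotent of $B=[-1,1,1]$. On the quotient stack, the composition
$\Hom(B,\P(1))\otimes\Hom(\P(1),B(1))\to\Hom(B,B(1))$ is the multiplication
\[
H^0(\oh(1,0,0))\otimes H^0(\oh(0,1,1))\to H^0(\oh(1,1,1))
\]
on $(\PP^2)^3$, which is bijective. So $e\Lambda^0e$ vanishes in degree one,
and $e\Lambda_we$ has dimension one there. Lemma~\ref{curve} gives
$h^0(\theta)=1$.

By Riemann-Roch, $Z^0\subseteq\CC[t]\times\CC[t]$ has Hilbert function
$1,0,2,1,2,2,\dots$. By the residue theorem for $K_C+\theta$, its element
of degree three has both components non-zero. Hence
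\[
Z^0\simeq\CC[x_1,x_2,y]/(x_1x_2,\ y^2-x_1^3-x_2^3)\,,\qquad
\deg x_i=2,\quad\deg y=3\,.
\]
By Lemma~\ref{flat}, lifts of these generators and relations present $Z$
over $S$. Now apply Theorem~\ref{general}.
\end{proof}

\noindent{\em Remark.}
This is the type of complete intersection predicted in \cite{KM}. That paper
also predicts $63$ nodes and torsion of order three. We do not prove these
two refinements.

\section{Nodes and the Brauer class}\label{nodes}

In this section $M=\NN$, and $L$ is general of dimension three. We drop the
subscript $L$ from $X$, $Y$ and $\B$. Let $\infty\in Y$ be the point $w=0$.
It is a smooth point, and it lies on every curve $Y_w$.

\begin{thm}\label{main}\quad
\begin{enumerate}
\item[i)] The singular locus of $Y$ consists of $102$ ordinary double
points.
\item[ii)] There are a small resolution $\pi\colon\widehat Y\to Y$ by an
algebraic space and a class $\alpha\in\Br(\widehat Y)$ such that
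$D^b(X)\simeq D^b(\widehat Y,\alpha)$.
\item[iii)] The class $\alpha$ has order three. The space $\widehat Y$ is
not projective, and is not birational to $X$.
\end{enumerate}
\end{thm}

We prepare the proof by comparing the discriminant of $f$ with the dual
variety $\NN^\vee\subseteq\PP(W)$.

\subsection{The dual variety}

\begin{lem}\label{dualvar}
The variety $\NN^\vee$ is a hypersurface of degree $40$. The irreducible
plane curve $\Delta=\NN^\vee\cap\PP(L)$ has only nodes and ordinary cusps,
and its geometric genus $g$ satisfies $2g-2=316$.
\end{lem}

\begin{proof}
Let $I\subseteq\NN\times\PP(W)$ consist of the pairs $(\xi,[w])$ with $X_w$
singular at $\xi$. It is a $\PP^{12}$-bundle over $\NN$. It is also the zero
scheme of a section of $J\boxtimes\oh(1)$, where $J$ is the bundle of first
jets of $\oh(1)$. We have $c(J)=\sum(-1)^ic_i(\NN)(1+p)^{7-i}$, and
\eqref{chern} gives $c_6(J)=40$ and $p\,c_5(J)=156$. So $\NN^\vee$ is a
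hypersurface. By biduality $I\to\NN^\vee$ is birational, and the degree is
$40$. By Bertini's theorem the part $I_L$ of $I$ over $\PP(L)$ is the
normalization of $\Delta$. If $h$ is the hyperplane class of $\PP(L)$,
adjunction gives
\[
2g-2=(p+4h)\cdot I_L=156+160\,.
\]

As $I$ is irreducible and birational to $\NN^\vee$, the $w$ with non-isolated
singularities have codimension at least three. Suppose that
$\Sigma\subseteq\PP(W)$ is irreducible of codimension at most two, and that
for general $w\in\Sigma$ the singular scheme $T_w$ of $X_w$ has length at
least three. Near a general $w$ the singular points move holomorphically and
keep their corank and length. Let $\eta\in W$ be tangent to the cone over
$\Sigma$. Differentiating $w(\xi)=0$ and $dw(\xi)=0$, we find that
$\eta(\xi)=0$ and that $d\eta(\xi)$ vanishes on the kernel of the Hessian.
These conditions on $\eta$ are independent, so the corank is at most one.
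The singularities are then of type $A_k$. Their deformations along $\Sigma$
are trivial, so every $\eta$ vanishes on $T_w$.

It follows that $T_w$ lies in a line $l\subseteq\PP^{19}$. Since $\NN$ is
cut out by quadrics, $l\subseteq\NN$, and $w$ vanishes on $l$. The bundle
$T\NN|_l$ is a quotient of $\F^\vee\otimes\E\otimes V|_l$, so its summands
have degree $\ge-1$. Thus the summands of $\Omega_\NN(1)|_l$ have degree
$\le2$. The section $dw|_l$ of this bundle vanishes on $T_w$, hence
identically. Then $X_w$ is singular along $l$, a contradiction.

So every singular $X_w$ with $w\in L$ has one node, two nodes, or one point
of type $A_2$. In these cases $W$ is a versal deformation of the
singularities, because $\oh(1)$ is very ample. Locally $\NN^\vee$ is
therefore smooth, or a product of a node or an ordinary cusp with a smooth
germ. A general plane is transverse to these strata.
\end{proof}

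\subsection{The singular points}
Let $\Xi\subseteq\PP(1,1,1,2)$ be the curve $f=\partial f/\partial x=0$.

\begin{lem}\label{local}
The curve $\Xi$ is birational to $\Delta$, and has only nodes and ordinary
cusps. The singular points of $Y$ correspond to those of $\Xi$. A node of
$\Xi$ gives a point of type $A_1$, and a cusp gives a point of type $A_2$.
\end{lem}

\begin{proof}
The discriminant of $f$ with respect to $x$ is a form of degree $40$ on $W$.
By Theorem~\ref{nets} it has no zeros outside $\NN^\vee$. By
Lemma~\ref{dualvar} it is therefore the reduced equation of $\NN^\vee$. In
particular the finite map $\Xi\to\Delta$ is birational.

A root of $f$ of multiplicity $n$ contributes at least $n-1$ to the
multiplicity of $\Delta$, so $n\le3$. We use Weierstrass preparation. If
$n=3$, then $f$ is a unit times $x^3+ax+b$, and $4a^3+27b^2$ defines
$\Delta$ locally. By Lemma~\ref{dualvar} this is an ordinary cusp. So $a$
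and $b$ are local coordinates on $\PP(L)$, and $Y$ and $\Xi$ are smooth at
this point. If $n=2$, then $Y$ is locally $y^2=x^2-\delta$ and $\Xi$ is
$x=\delta=0$, where $\delta$ is a factor of the local equation of $\Delta$.
\end{proof}

\begin{lem}\label{azumaya}
The algebra $\B$ is Azumaya on the smooth locus of $Y$, and its Brauer class
is killed by three.
\end{lem}

\begin{proof}
On the smooth locus $\B$ is locally free, being Cohen-Macaulay. It fails to
be Azumaya exactly where the determinant of
$\B\otimes\B^{\rm op}\to\CEnd(\B)$ vanishes. By Theorem~\ref{general} this
divisor misses every curve $Y_w$ with $[w]\notin\Delta$, and so it misses
$\infty$. The closure of any of its components would thus be the union of
the irreducible curves $Y_w$ with $[w]\in\Delta$. But this surface contains
$\infty$. Hence the divisor is empty.

Let $e$ be the idempotent of $\E$. By Propositions~\ref{helixN} and
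\ref{linear}, $e\Lambda^0e$ has dimension $9$ in each large degree. So
$e\B e$ is an Azumaya algebra of degree three in the class of $\B$.
\end{proof}

\subsection{The small resolution}

\begin{proof}[Proof of Theorem~\ref{main}]
i) Let $U$ be the punctured spectrum of the henselization of $Y$ at a
singular point. The link is $S^2\times S^3$ for type $A_1$, where
$\Pic U=\ZZ$, and it is $S^5$ for type $A_2$. In both cases the injection
$\Pic(U)/n\to H^2(U,\mu_n)$ is onto for all $n$, so $\Br U=0$. By
Lemma~\ref{azumaya}, and since $\B$ is reflexive, $\B$ is the endomorphism
algebra of a reflexive module on an \'etale neighbourhood of the point.

By Theorem~\ref{general} and Van den Bergh's theorem, this neighbourhood has
a projective crepant resolution with a tilting bundle whose endomorphism
algebra is $\B$. The singularity is terminal, so the resolution is small. A
threefold point of type $A_2$ is analytically factorial and has no such
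resolution. Hence $Y$ and $\Xi$ have only nodes.

The curve $\Xi$ is a complete intersection of degrees $10$ and $8$ in the
smooth locus of $\PP(1,1,1,2)$. Therefore
\[
2p_a(\Xi)-2=(10+8-5)\cdot\frac{10\cdot8}{2}=520\,.
\]
By Lemmas~\ref{dualvar} and \ref{local}, the number of nodes is
$(520-316)/2=102$.

ii) The local small resolutions glue to an algebraic space $\widehat Y$. Let
$\widehat\B$ be the direct image of $\B$ from the complement of the
exceptional curves. Near these curves it is the sheaf of endomorphisms of
the tilting bundle. So it is Azumaya, and we let $\alpha$ be its class. The
functor $R\pi_\ast\colon D^b(\widehat Y,\widehat\B)\to D^b(Y,\B)$ and its
left adjoint are inverse to each other \'etale locally on $Y$, hence
globally. Combining this with Theorem~\ref{nets}, we get
$D^b(X)\simeq D^b(\widehat Y,\alpha)$.

iii) By the Lefschetz theorem, the numerical Grothendieck group of $X$ has
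rank four. The function $\chi(\widehat\B(j))$ is a cubic polynomial in $j$,
so the Euler form is non-degenerate on
$\widehat\B,\dots,\widehat\B(3)$. These four modules therefore span the
numerical Grothendieck group of $D^b(\widehat Y,\widehat\B)$ rationally.

Let $E$ be an exceptional curve and $\xi\in E$ a point. The bundle
$\widehat\B|_E$ has degree zero. Hence $\widehat\B|_E$ and
$\widehat\B|_\xi$ have the same pairing with every $\widehat\B(j)$, and are
numerically equivalent. Pairing both with $\widehat\B\otimes\L$, we find
$\deg\L|_E=0$ for every line bundle $\L$ on $\widehat Y$. So $\widehat Y$ is
not projective.

Suppose that $\alpha=0$, and write $\widehat\B=\CEnd(\G)$ and
$\G|_E=\bigoplus\oh(d_i)$. From $R^1\pi_\ast\widehat\B=0$ we get
$|d_i-d_j|\le1$, and $\L=\det\G$ gives $\sum d_i=0$. So $\G|_E$ is trivial.
Then $R\pi_\ast$ kills the non-zero module $\widehat\B\otimes\oh_E(-1)$,
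which contradicts ii). Thus $\alpha\ne0$. Since $\Br(\widehat Y)$ injects
into the Brauer group of the function field, Lemma~\ref{azumaya} shows that
$\alpha$ has order three.

Finally, $X$ and $Y$ are terminal with trivial canonical class, so a
birational map between them would be an isomorphism in codimension one. As
$\Pic X=\ZZ$, it would match ample classes and be an isomorphism. This is
impossible, because $Y$ is singular.
\end{proof}

\end{document}
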